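\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{An elementary proof of the distance set theorem for AD-regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80 (Primary) 28A78 (Secondary)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{p}}}
\newcommand{\Bd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
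\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Orponen proved that the distance set of a compact $s$-Ahlfors-David regular set $K \subset \R^2$, $s \geq 1$, has packing dimension one. We give a short proof from first principles, including the endpoint $s = 1$. It rests on one observation: by H\"older's inequality, the geometric mean of the lengths of suitably chosen pinned distance sets is an almost superadditive set function. The proof uses no entropy, Fourier analysis, slicing theorem or Baire category, and it gives the pinned statement for $\calH^1$ almost every pin in $K$.
\end{abstract}

\maketitle

\section{Introduction}

For $K \subset \R^2$ and $x \in \R^2$, consider the distance set and the pinned distance set
\[ D(K) := \{|y - z| : y,z \in K\}, \qquad D_x(K) := \{|x - z| : z \in K\}. \]
Falconer \cite{Fa} asked how large these distances must be, as a subset of $\R$, in terms of the dimension of $K$. The critical dimension for $K$ is one. In 2015, Orponen \cite{O} settled the packing dimension form of the question for Ahlfors-David regular (AD-regular) sets.

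\begin{thm}[Orponen]\label{main}
Let $K \subset \R^2$ be a non-empty compact $s$-AD-regular set, where $s \geq 1$. Then $\Pd D(K) = 1$.
\end{thm}

His proof has three stages. First, Marstrand's slicing theorem, the theory of rectifiable sets and a theorem of Besicovitch and Miller \cite{BM} reduce matters to a set which spans dense directions from one of its points. Second, a multiscale entropy inequality and a projection theorem for entropy, proved with the Fourier transform, give the result for box dimension. Third, repeated use of Baire's theorem leads to packing dimension.

Stronger results have since been obtained with more machinery. For $s > 1$, Shmerkin treated lower box dimension using CP-processes \cite{S1}, and then Hausdorff dimension \cite{S2}; see \cite{KS} and \cite{FS} for extensions, the latter based on Kolmogorov complexity. For $s = 1$, Shmerkin and Wang \cite{SW} proved that $\Hd D_x(K) = 1$ for $\calH^1$ almost all $x \in K$, by an argument that ultimately depends on Bourgain's discretised projection theorem. A recent preprint of OpenAI \cite{OA}, see also \cite{IL}, presents a proof that $D(K)$ has positive length for every compact $K$ with $\Hd K > 1$. That statement does not cover $s = 1$.

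The contribution of this note is an elementary proof of Theorem \ref{main}. The deepest results it quotes are H\"older's inequality and Lebesgue's density theorem on the line. The first stage above is replaced by Lemma \ref{dichotomy}, the second by Lemma \ref{overlap} and a count of squares, and the third by countable subadditivity of a measure. The method says nothing about Hausdorff dimension, but it gives the following pinned form at no extra cost.

\begin{thm}\label{pinned}
Let $K \subset \R^2$ be a compact $s$-AD-regular set, where $s \geq 1$. Then $\Pd D_x(K) = 1$ for $\calH^1$ almost every $x \in K$.
\end{thm}

Section \ref{prelim} contains the two lemmas, and Section \ref{mainProof} proves both theorems. In Section \ref{further} we recover the dot product and sum-product results of \cite{O}. We first fix the terminology. Balls are closed, $|F|$ is the Lebesgue measure of $F \subset \R$, and $\#$ denotes cardinality. Hausdorff measures are outer measures, defined on all sets.

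\begin{definition}[Box and packing dimensions]
If $F$ is bounded, let $N(F,\delta)$ be the smallest size of a cover of $F$ by balls of radius $\delta$, and put
\[ \Bd F := \limsup_{\delta \to 0} \frac{\log N(F,\delta)}{\log (1/\delta)}. \]
The packing dimension $\Pd F$ is the infimum of those $t$ for which $F$ can be covered by countably many compact sets $F_j$ with $\Bd F_j \leq t$.
\end{definition}

\begin{definition}[AD-regular sets]
A compact set $K$ with $\diam K > 0$ is \emph{$s$-AD-regular} if it is the support of a Borel measure $\mu$ such that, for some $A \geq 1$,
\begin{equation}\label{AD}
r^s/A \leq \mu(B(x,r)) \leq A r^s, \qquad x \in K, \quad 0 < r \leq \diam K.
\end{equation}
\end{definition}

The upper bound in \eqref{AD} then holds for all $r > 0$. In \cite{O} the measure is $\calH^s|_K$, and its support may be a proper subset of $K$. Passing to the support can only shrink $D(K)$, so nothing is lost in Theorem \ref{main} by using the definition above. We write $X \lesssim Y$ if $X \leq CY$ with $C$ depending only on $s$ and $A$.

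\section{Acknowledgements}

The plan of fixing finitely many pins in evenly spread directions, and working in a square so small that the distances to the pins are nearly linear, is Orponen's \cite{O}; its linear precursor is in \cite{O2}. Lemma \ref{overlap} does the job done there by entropy averages, which go back to Hochman and Shmerkin \cite{HS} and Hochman \cite{Ho}. Its proof combines the weights from the Caro--Wei bound for independent sets in graphs (see \cite{AS}) with H\"older's inequality, used as by Loomis and Whitney \cite{LW}. Iterating an estimate with a fixed loss per scale is a familiar device, as in Guth's proof of the multilinear Kakeya inequality \cite{Gu}. The count in \eqref{average} is the usual discrete form of Kaufman's argument \cite{Ka}.

The first half of the proof of Lemma \ref{dichotomy} is the classical cone argument, see \cite[Lemma 15.13]{Mat}. The second half supplies the special case of the Besicovitch--Miller theorem \cite{BM} that we need. Pulling back covers of finitely many images, as in Corollary \ref{packing}, is also standard; compare \cite{Fr}.

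\section{Preliminaries on overlaps and directions}\label{prelim}

Neither lemma of this section involves regularity. Given continuous functions $f_1,\ldots,f_M \colon \R^2 \to \R$ and a compact set $E \subset \R^2$, define
\begin{equation}\label{Phi}
\Phi(E) := \prod_{i=1}^M |f_i(E)|^{1/M}.
\end{equation}
The first lemma says that $\Phi$ is superadditive up to the average number of overlaps. It is important that the indices $i$ with few overlaps may differ from piece to piece.

\begin{lemma}\label{overlap}
Let $E = E_1 \cup \dots \cup E_J$, where the sets $E_j \subset \R^2$ are compact and non-empty, and let
\[ m_{ij} := \#\{j' : f_i(E_{j'}) \cap f_i(E_j) \neq \emptyset\}. \]
If $\frac{1}{M}\sum_{i} m_{ij} \leq L$ for every $j$, then $\sum_j \Phi(E_j) \leq L\,\Phi(E)$.
\end{lemma}

\begin{proof}
Fix $i$. If a point lies in $f_i(E_j)$ for exactly $p$ indices $j$, then $m_{ij} \geq p$ for each of them. Hence $\sum_j \mathbf{1}_{f_i(E_j)}/m_{ij} \leq \mathbf{1}_{f_i(E)}$, and integration gives $\sum_j |f_i(E_j)|/m_{ij} \leq |f_i(E)|$. Also $\prod_i m_{ij}^{1/M} \leq L$ by the inequality of arithmetic and geometric means. So, by H\"older's inequality,
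\[ \sum_j \Phi(E_j) \leq L \sum_j \prod_{i=1}^M \Big(\frac{|f_i(E_j)|}{m_{ij}}\Big)^{1/M} \leq L \prod_{i=1}^M \Big(\sum_j \frac{|f_i(E_j)|}{m_{ij}}\Big)^{1/M} \leq L\,\Phi(E). \qedhere \]
\end{proof}

The second lemma will provide the pins.

\begin{lemma}\label{dichotomy}
Let $G \subset \R^2$ be a bounded set with $\calH^1(G) > 0$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] For some $y \in G$, the vectors $\pm (x - y)/|x - y|$, $x \in G \setminus \{y\}$, are dense in $S^1$.
\item[(b)] Two points $a,b \in G$ are joined by a curve $\Gamma$ with $\calH^1(\Gamma \setminus \overline{G}) < |a - b|$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (a) fails, so that every $y \in G$ is the vertex of an open double cone disjoint from $G$. Then there are $k \in \N$ and a vector $e$ from a fixed countable dense subset of $S^1$, both depending on $y$, such that
\begin{equation}\label{cone}
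|x - y| \leq k\,|e \cdot (x - y)|
\end{equation}
for all $x \in G$. As there are only countably many pairs $(k,e)$, one pair works for all $y$ in a set $G' \subset G$ with $\calH^1(G') > 0$. By continuity, \eqref{cone} holds for all $x,y \in \overline{G'}$. Thus $\pi_e(x) := e \cdot x$ maps $\overline{G'}$ bijectively onto a compact set $T \subset \R$, and the inverse map $\gamma$ is $k$-Lipschitz. In particular $|T| > 0$.

By Lebesgue's density theorem, there are $u < v$ in $T$ with $|[u,v] \setminus T| < (v - u)/k$. This inequality survives small changes of $u$ and $v$, so we may take $u,v \in \pi_e(G')$. Extend $\gamma$ affinely across each component of $[u,v] \setminus T$; it remains $k$-Lipschitz. The curve $\Gamma := \gamma([u,v])$ joins the points $a := \gamma(u)$ and $b := \gamma(v)$ of $G$, and
\[ \calH^1(\Gamma \setminus \overline{G}) \leq k\,|[u,v] \setminus T| < v - u \leq |a - b|. \qedhere \]
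\end{proof}

\section{Proof of the main theorem}\label{mainProof}

Throughout this section, $K \subset \R^2$ and $\mu$ satisfy \eqref{AD} with $s \geq 1$. We use the following consequence. Take any grid of closed squares $R$ with side length $r \leq \diam K$ and centres $c_R$. Then
\begin{equation}\label{count}
\#\{R : R \cap K \neq \emptyset, \ |c_R - z| \leq \rho\} \lesssim (\rho/r)^s, \qquad z \in \R^2, \quad \rho \geq r.
\end{equation}
Indeed, choose a point of $K$ in each of these squares. The balls of radius $r$ about the chosen points have bounded overlap and measure at least $r^s/A$, and they all lie in a ball of radius $5\rho$ centred on $K$.

We begin with box dimension. Given an integer $M \geq 2$, write
\[ e_i := (\cos(\pi i/M), \sin(\pi i/M)), \qquad 1 \leq i \leq M. \]

\begin{proposition}\label{box}
Let $Q_0$ be a closed square of side length $\ell \leq \diam K$. Let $f_1,\ldots,f_M \colon \R^2 \to \R$ be continuous functions which are $C^1$ near $Q_0$ and satisfy
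\begin{equation}\label{gradient}
|\nabla f_i - e_i| \leq 1/M \quad \text{on } Q_0.
\end{equation}
Then every compact set $E \subset K \cap Q_0$ with $\mu(E) > 0$ satisfies
\[ \max_i \Bd f_i(E) \geq 1 - \epsilon_M, \qquad \text{where } \epsilon_M := \frac{\log(C \log M)}{\log M} \]
and $C$ depends only on $s$ and $A$. In particular, $\epsilon_M \to 0$ as $M \to \infty$.
\end{proposition}

\begin{proof}
For $k \geq 0$, cut $Q_0$ into closed squares of side length $r_k := \ell M^{-k}$, and let $\calQ_k$ consist of those which meet $E$. The \emph{children} of $Q \in \calQ_k$ are the squares of $\calQ_{k+1}$ contained in $Q$.

\emph{Step 1: one scale.} Let $R$ be a child of $Q \in \calQ_k$, and let $m_i(R)$ be the number of children $R'$ of $Q$ with $f_i(R') \cap f_i(R) \neq \emptyset$. We claim that
\begin{equation}\label{average}
\frac{1}{M} \sum_{i=1}^M m_i(R) \leq L := C M^{s-1} \log M.
\end{equation}
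Fix a child $R' \neq R$. Put $r := r_{k+1}$ and $w := c_R - c_{R'}$, so that $r \leq |w| \leq 2Mr$. Suppose that $f_i(z) = f_i(z')$ for some $z \in R$ and $z' \in R'$. The mean value theorem and \eqref{gradient} give $|e_i \cdot (z - z')| \leq |z - z'|/M \leq \sqrt{2}\,r$. Since $|(z - z') - w| \leq \sqrt{2}\,r$, we get $|e_i \cdot w| \leq 3r$. So the line spanned by $e_i$ makes an angle of at most $\frac{\pi}{2} \cdot 3r/|w|$ with the line $w^{\perp}$. The lines spanned by the $e_i$ are $\pi/M$ apart, so this happens for at most
\[ 1 + 3Mr/|w| \leq 5Mr/|w| \]
indices $i$. By \eqref{count}, there are $\lesssim 2^{js}$ children $R'$ with $2^j r \leq |c_R - c_{R'}| < 2^{j+1} r$. Therefore
\[ \frac{1}{M} \sum_{i=1}^M m_i(R) \leq 1 + \sum_{R' \neq R} \frac{5r}{|c_R - c_{R'}|} \lesssim \sum_{1 \leq 2^j \leq 2M} 2^{j(s-1)} \lesssim M^{s-1} \log M, \]
which is \eqref{average}.

\emph{Step 2: iteration.} Fix $n \geq 1$, and let $\Phi$ be as in \eqref{Phi}. For $Q \in \calQ_k$ with $k \leq n$, let $Q^* \neq \emptyset$ be the union of the squares of $\calQ_n$ contained in $Q$. If $k < n$, then $Q^*$ is the union of the sets $R^* \subset R$, where $R$ runs over the children of $Q$. So \eqref{average} and Lemma \ref{overlap} give $\sum_R \Phi(R^*) \leq L\,\Phi(Q^*)$. Using this in each of the $n$ generations, we find that
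\begin{equation}\label{iterate}
\sum_{Q \in \calQ_n} \Phi(Q) \leq L^n\, \Phi(Q_0^*).
\end{equation}

Each $Q \in \calQ_n$ contains a segment of length $r_n$ in the direction $e_i$, along which $f_i$ has derivative at least $1/2$. Hence $\Phi(Q) \geq r_n/2$. On the other hand, $f_i$ is $2$-Lipschitz on $Q_0$, so $f_i(Q_0^*)$ lies within distance $3r_n$ of $f_i(E)$, and $|f_i(Q_0^*)| \leq 8 r_n N(f_i(E),r_n)$. Finally, $\#\calQ_n \gtrsim \mu(E) r_n^{-s}$ by the upper bound in \eqref{AD}. Thus \eqref{iterate} yields
\[ \max_i N(f_i(E),r_n) \geq \frac{\#\calQ_n}{16 L^n} \gtrsim \frac{\mu(E)}{\ell^s} \Big(\frac{M}{C \log M}\Big)^n = \frac{\mu(E)}{\ell^s}\, M^{(1 - \epsilon_M)n}. \]
Some index $i$ attains the maximum for infinitely many $n$. Since $r_n = \ell M^{-n}$, this index satisfies $\Bd f_i(E) \geq 1 - \epsilon_M$.
\end{proof}

\subsection{Packing dimension}
Because Proposition \ref{box} applies to all compact subsets of positive measure, it passes directly to packing dimension.

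\begin{cor}\label{packing}
Let $Q_0$ and $f_1,\ldots,f_M$ be as in Proposition \ref{box}, and suppose that the centre of $Q_0$ lies in $K$. Then $\max_i \Pd f_i(K) \geq 1 - \epsilon_M$.
\end{cor}

\begin{proof}
Otherwise each $f_i(K)$ is covered by compact sets $F_{i,j}$, $j \in \N$, with $\Bd F_{i,j} < 1 - \epsilon_M$. The countably many compact sets
\[ K \cap Q_0 \cap f_1^{-1}(F_{1,j_1}) \cap \dots \cap f_M^{-1}(F_{M,j_M}), \qquad (j_1,\ldots,j_M) \in \N^M, \]
cover $K \cap Q_0$, and $\mu(K \cap Q_0) > 0$. So one of them has positive measure, and this set contradicts Proposition \ref{box}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{pinned}]
Since $\mu(B(x,r)) \leq Ar$ for $x \in K$ and $r \leq 1$, we have $\calH^1(K) > 0$. As $D_x(K) \subset D(K)$ for $x \in K$, Theorem \ref{main} follows from Theorem \ref{pinned}. For the latter, it is enough to show that
\[ G := \{x \in K : \Pd D_x(K) < t\} \]
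is $\calH^1$-null for each $t < 1$. Suppose that $\calH^1(G) > 0$, and apply Lemma \ref{dichotomy}.

In case (b), the $1$-Lipschitz function $z \mapsto |z - a|$ takes every value in $[0,|a - b|]$ on $\Gamma$. Since $\overline{G} \subset K$, it follows that
\begin{equation}\label{length}
|D_a(K)| \geq |a - b| - \calH^1(\Gamma \setminus K) > 0.
\end{equation}
So $\Pd D_a(K) = 1$, contrary to $a \in G$.

In case (a), fix $M$ with $1 - \epsilon_M \geq t$. The gradient of $z \mapsto |z - x|$ at $y$ is $(y - x)/|y - x|$. We can therefore choose $x_1,\ldots,x_M \in G \setminus \{y\}$ and signs so that the functions $f_i(z) := \pm|z - x_i|$ satisfy $|\nabla f_i(y) - e_i| < 1/M$. By continuity, \eqref{gradient} holds on every sufficiently small square $Q_0$ centred at $y$. Corollary \ref{packing} now gives $\Pd D_{x_i}(K) \geq t$ for some $i$, contrary to $x_i \in G$.
\end{proof}

\begin{remark}
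It is also shown in \cite{O} that $\Bd D(K) = 1$ if $K$ is only bounded and $\calH^s$-measurable, and $\calH^s|_K$ is a non-zero measure satisfying \eqref{AD} on its support $K'$. This follows from Theorem \ref{main} applied to $K'$, because $D(K') \subset \overline{D(K)}$ and taking closures does not change $\Bd$.
\end{remark}

\section{Further results}\label{further}

The same two cases give the other theorem of \cite{O} and its corollary.

\begin{thm}[Orponen]\label{dot}
Let $K \subset \R^2$ be a compact $s$-AD-regular set, where $s \geq 1$. For some $x_0 \in K$, the set $K \cdot (K - x_0) = \{z \cdot (x - x_0) : x,z \in K\}$ has packing dimension one.
\end{thm}

\begin{proof}
Apply Lemma \ref{dichotomy} to $G = K$. In case (b), take $x_0 = a$. The $1$-Lipschitz function $z \mapsto z \cdot (b - a)/|b - a|$ maps $\Gamma$ onto an interval of length at least $|a - b|$. As in \eqref{length}, it follows that $K \cdot (b - a)$ has positive length.

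In case (a), take $x_0 = y$. For any $M \geq 2$, there are $x_1,\ldots,x_M \in K \setminus \{y\}$ and signs such that the linear functions $f_i(z) := \pm z \cdot (x_i - y)/|x_i - y|$ satisfy \eqref{gradient} everywhere. Each $f_i(K)$ is similar to a subset of $K \cdot (K - y)$, so $\Pd K \cdot (K - y) \geq 1 - \epsilon_M$ by Corollary \ref{packing}. Now let $M \to \infty$.
\end{proof}

\begin{cor}[Orponen]
If $X \subset \R$ is a compact $s$-AD-regular set with $s \geq 1/2$, then $\Pd [X(X - a_1) + X(X - a_2)] = 1$ for some $a_1,a_2 \in X$.
\end{cor}

\begin{proof}
If $\mu$ is the measure in \eqref{AD} for $X$, then $\mu \times \mu$ shows that $X \times X$ is $2s$-AD-regular. Apply Theorem \ref{dot} to this set, and write $x_0 = (a_1,a_2)$.
\end{proof}

\end{document}
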